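\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{The stability and instability of stochastic shell models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the GOY and Sabra shell models driven by white noise on a finite set of shells. If two forced shells are at distance one or two, the model is exponentially mixing for every viscosity. Otherwise it has a Gaussian invariant measure. We show that the model is then asymptotically stable if the top Lyapunov exponent of this measure is negative, and has a second invariant measure if the exponent is positive. For the standard three- and two-dimensional parameters we obtain the complete list of sets of forced shells for which the invariant measure is unique at all viscosities.
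\end{abstract}
\maketitle

\section{Introduction}

This paper determines which shells have to be forced in order to make a shell model of turbulence ergodic. Bessaih, Kapica and Szarek \cite{BKS} proved that an averagely bounded and concentrating semigroup with the e--property is asymptotically stable. They deduced the stability of the GOY and Sabra models when the noise acts on each of the first $N_*$ shells, where $N_*$ grows like $\frac32\log_2(1/\nu)$ as the viscosity $\nu$ tends to zero. Their abstract criterion has since been turned into necessary and sufficient conditions \cite{WW,GLLL}. For the GOY and Sabra models we know of no result that covers a fixed finite set of forced shells at all viscosities. For the dyadic model such a result is due to Friedlander, Glatt-Holtz and Vicol \cite{FGV}.

Let $Z$ be the finite set of forced shells, and let the three coefficients $a$, $b$, $c=-a-b$ of the model be nonzero. Call $Z$ \emph{separated} if any two of its elements differ by at least three. If $Z$ is not separated, the model is exponentially mixing for every $\nu>0$ (Theorem \ref{T1}). Thus two shells are enough. If $Z$ is separated, there is a Gaussian invariant measure, with a top Lyapunov exponent $\lambda$. The model is asymptotically stable if $\lambda<0$ (Theorem \ref{T2}). It has a second invariant measure if $\lambda>0$ and $a+4b\ne0$ (Theorem \ref{T3}). Theorem \ref{T4} makes this explicit. The standard three-dimensional model, $b=-a/2$, is stable for all $\nu$ if and only if $Z$ is not separated. The standard two-dimensional model, $b=-5a/4$, is stable for all $\nu$ if and only if $Z$ is not separated or $Z=\{1\}$. For every other nonempty $Z$, uniqueness fails for all small $\nu$.

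Theorem \ref{T1} belongs to the hypoelliptic theory of Hairer and Mattingly \cite{HM06,HM08,HM11}. We give a short direct proof based on their ideas, on the roughness argument of \cite{FS}, and on the observation of \cite{KNS} that almost sure density of the range of the linearized control operator suffices. The exceptional stable cases are analogues of Marchioro's example \cite{Ma}.

The main difficulty lies in Theorem \ref{T3}. Non-uniqueness caused by a positive transverse exponent is known for Lorenz 63 \cite{CZH}, for Lorenz 96 \cite{BBP} and for Galerkin truncations of the Navier--Stokes equations \cite{HS}. Our treatment of the linear equation is close in spirit to that of Hairer and Stacy \cite{HS}, who obtain sharp asymptotics of such exponents. All these systems are finite-dimensional. As explained in \cite{HS}, the general persistence theory (see \cite{FoS} for infinite dimensions) calls for bounds on the projective process in a stronger norm. In a shell model a small perturbation can sit on an arbitrarily high shell and decay arbitrarily fast. We therefore avoid the projective process. We measure the perturbation by its sensitivity to the noise, and show by resampling one Gaussian coordinate that this quantity cannot drop quickly.

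The paper has five further sections. Section 2 contains two abstract criteria, and Section 3 introduces the models. Stability is proved in Section 4 and non-uniqueness in Section 5. In Section 6 we find the sign of $\lambda$ and state the classification.

\section{Criteria on stability and instability}

Let $(u^x(t))_{t\ge0}$ be a Markov family with continuous paths in a separable Hilbert space $H$, with Feller semigroup $(P_t)$. We use the terminology of \cite{BKS}.

\begin{definition}\rm
The semigroup is \emph{asymptotically stable} if it has an invariant probability measure $\mu_*$ and $P_t^*\mu\to\mu_*$ weakly for every probability measure $\mu$. It has the \emph{e--property} if $(P_tf)_{t\ge0}$ is equicontinuous at every point for each bounded Lipschitz $f$. It is \emph{averagely bounded} if for every $\ep>0$ and bounded $K$ there is a bounded $K'$ with $\limsup_TT^{-1}\int_0^TP_s^*\mu(K')ds>1-\ep$ for all $\mu$ supported in $K$. It is \emph{concentrating} at $z$ if for every ball $O$ centred at $z$ and bounded $K$ there is $\alpha>0$ such that any $\mu_1,\mu_2$ supported in $K$ satisfy $\min_iP_t^*\mu_i(O)\ge\alpha$ for some $t>0$.
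\end{definition}

By \cite[Theorem 1]{BKS}, the last three properties together imply the first. Fix $\eta>0$, and put $V(x)=e^{\eta|x|^2}$ and $\|f\|_V=\sup|f|/V$. Let $C^1_V$ be the space of $C^1$ functions with $\|f\|_V+\|Df\|_V<\infty$.

\begin{proposition}\label{P1}
Let $(P_t)$ be averagely bounded and concentrating at some point. Assume that the laws of $u^x(1)$ are tight for $x$ in any bounded set, that $P_tV^2\le CV^{2e^{-t}}$, and that $P_t$ preserves $C_V^1$ with
\begin{equation}\label{LY}
\sup_{t\le2}\|DP_tf\|_V\le C\|Df\|_V,\qquad \|DP_2f\|_V\le\tfrac12\|Df\|_V+C\|f\|_V .
\end{equation}
Then $(P_t)$ has the e--property, is asymptotically stable, and for some $C,\sigma>0$
\begin{equation}\label{mix}
\|P_tf-\langle f,\mu_*\rangle\|_V\le Ce^{-\sigma t}(\|f\|_V+\|Df\|_V),\qquad f\in C_V^1,\ t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
We have $P_tV\le CV^{e^{-t}}$, so $\|P_tf\|_V\le C\|f\|_V$. Iterating \eqref{LY} gives
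\begin{equation}\label{LYn}
\|DP_{2n}f\|_V\le2^{-n}\|Df\|_V+C\|f\|_V ,
\end{equation}
and hence a bound on $\|DP_tf\|_V$ uniform in $t$. Bounded Lipschitz functions are uniform limits of functions in $C^1_b$. So the e--property holds, and the semigroup is asymptotically stable.

Let $\mathfrak B$ be the set of $f$ with $\langle f,\mu_*\rangle=0$ and $\|f\|_V+\|Df\|_V\le1$. It is equicontinuous and dominated by $V$, which is uniformly integrable with respect to $(P_t^*\delta_x)_{t\ge0}$. Hence $\sup_{\mathfrak B}|P_tf(x)|\to0$ for each $x$. The convergence is uniform on compact sets by the gradient bound. It is then uniform on bounded sets, by tightness and the identity $P_{t+1}f(x)=\E P_tf(u^x(1))$. Since $|P_tf|\le CV^{1/2}$ for $t\ge1$, we get $\sup_{\mathfrak B}\|P_tf\|_V\to0$. Applying \eqref{LYn} to $P_{2n}f$ gives $\sup_{\mathfrak B}\|DP_{4n}f\|_V\to0$. Thus $P_T\mathfrak B\subset\frac12\mathfrak B$ for some $T$, which proves \eqref{mix}.
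\end{proof}

\begin{proposition}\label{P2}
Let $H_0$ be a closed subspace that the process cannot leave. Suppose that for some $x$ the laws of $u^x(j)$, $j\in\mathbb N$, are tight, and that there are positive random variables $N_j$ with the following properties.
\begin{enumerate}
\item[(a)] $\E\log N_0>-\infty$, $\sup_j\E\log^+N_j<\infty$ and $D^2:=\sup_j\E\big(\log^+\frac{N_j}{N_{j+1}}\big)^2<\infty$.
\item[(b)] There is $\kappa>0$ such that for every $\ep>0$ one can find $T\in\mathbb N$ and $\delta>0$ with
$$\P\big(\operatorname{dist}(u^x(j),H_0)\le\delta,\ N_{j+T}<e^{\kappa T}N_j\big)\le\ep\quad\text{for all }j.$$
\end{enumerate}
Then there is an invariant probability measure $\mu$ with $\mu(H_0)=0$.
\end{proposition}

\begin{proof}
Choose $\ep$ with $\kappa(1-2\ep)>D\sqrt{2\ep}$, and put $\pi_j=\P(\operatorname{dist}(u^x(j),H_0)>\delta)$. By (a), each $\log N_j$ is integrable, and the negative part of $\log(N_{j+T}/N_j)$ has $L^2$ norm at most $DT$. Therefore
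$$\E\log(N_{j+T}/N_j)\ge T\big[\kappa(1-\ep-\pi_j)-D(\ep+\pi_j)^{1/2}\big].$$
The sum of the left sides over $j<n$ telescopes and is bounded above uniformly in $n$. By Jensen's inequality, $n^{-1}\sum_{j<n}\pi_j>\ep$ for large $n$. The Krylov--Bogoliubov procedure now gives a $P_1$-invariant measure that charges $H\setminus H_0$. Its restriction to $H_0$ is $P_1$-invariant, hence so is its normalized restriction $\mu_1$ to $H\setminus H_0$. For $t\le1$ we have $P_t^*\mu_1(H_0)\le P_1^*\mu_1(H_0)=0$. Take $\mu=\int_0^1P_t^*\mu_1dt$.
\end{proof}

\section{The models}

\subsection{Functional setting}
From now on $H=\ell^2(\mathbb N;\mathbb C)$, with the real inner product $(u,v)=\operatorname{Re}\sum_{n\ge1}u_n\bar v_n$. Put $k_n=k_02^n$ with $k_0>1$, $(Au)_n=k_n^2u_n$ and $\|u\|=|A^{1/2}u|$. For a set $I$ of shells, $H_I$ is the space of sequences supported in $I$ and $\Pi_I$ is the projection onto it. Let $a,b,c$ be real, with
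$$a+b+c=0,\qquad abc\ne0 .$$
With $u_0=u_{-1}=0$, the GOY and Sabra nonlinearities are, respectively,
\begin{align*}
B(u)_n&=i\big(ak_{n+1}\bar u_{n+1}\bar u_{n+2}+bk_n\bar u_{n-1}\bar u_{n+1}+ck_{n-1}\bar u_{n-2}\bar u_{n-1}\big),\\
B(u)_n&=i\big(ak_{n+1}\bar u_{n+1}u_{n+2}+bk_n\bar u_{n-1}u_{n+1}-ck_{n-1}u_{n-2}u_{n-1}\big).
\end{align*}
In both models each \emph{triad} $\{m-1,m,m+1\}$ changes $|u_{m-1}|^2,|u_m|^2,|u_{m+1}|^2$ at rates in the ratio $a:b:c$. In particular $(B(u),u)=0$. The symmetric bilinear map $L(u)v=B(u+v)-B(u)-B(v)$ satisfies
\begin{equation}\label{tri}
|(L(u)v,w)|\le C\min\{\|u\||v||w|,\ |u|\|v\||w|,\ |u||v|\|w\|\}.
\end{equation}

We study $du=[-\nu Au+B(u)]dt+QdW$. As in \cite[Section 4]{BKS}, $W$ is a cylindrical Wiener process on $H$, so each shell has its own complex Brownian motion, and $(Qu)_n=q_nu_n$. The set $Z=\{n:q_n\ne0\}$ is finite and nonempty, and we may take $q_n\ge0$. Replacing $u(t)$ by $\nu^{1/2}u(t/\nu)$ gives the equivalent equation
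\begin{equation}\label{eq}
du=F(u)dt+QdW,\qquad F(u)=-Au+MB(u),\qquad M=\nu^{-3/2}.
\end{equation}
Constants may depend on $M$ unless we say otherwise.

\subsection{Well-posedness and basic estimates}
Equation \eqref{eq} is well posed in $H$, and its semigroup is Feller, averagely bounded and concentrating at $0$ \cite[Theorems 2, 3 and Lemmas 3, 4]{BKS}. It\^o's formula and the exponential martingale inequality give the standard bounds (cf.\ \cite[Lemma 1]{BKS} and \cite{HM06}): for all small $\eta>0$,
\begin{equation}\label{mom}
\E e^{\eta|u(t)|^2}\le Ce^{\eta e^{-t}|x|^2},\qquad
\E\sup_{t\le1}\exp\Big(\eta|u(t)|^2+\eta\int_0^t\|u\|^2ds\Big)\le Ce^{\eta|x|^2},
\end{equation}
where $u=u^x$. Let $J_{s,t}$ be the propagator of $\xi'=DF(u)\xi$. By \eqref{tri}, for every $\ep>0$,
\begin{equation}\label{J}
\|J_{s,t}\|\le\exp\Big(C\int_s^t\|u\|dr\Big)\le C_\ep\exp\Big(\ep\int_s^t\|u\|^2dr\Big),\qquad 0\le s\le t\le1 .
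\end{equation}
For $m>\max Z$, the energy estimate on the shells above $m$ gives
$$|\Pi_{>m}u(1)|^2\le e^{-k_m^2}|x|^2+Ck_m^{-2}\sup_{t\le1}|u(t)|^4 .$$
So the laws of $u^x(1)$ are tight for bounded $x$, and the laws of $u^x(j)$, $j\in\mathbb N$, are tight for fixed $x$. The same estimate for $\xi$ shows that $J_{0,1}$ is compact.

We shall use Girsanov's theorem in the following form. Let $\P,\P^0$ be the laws on $[0,T]$ of two processes in $H_Z$ with the same starting point and noise $QdW$, whose path-dependent drifts differ by $\theta$. Then
\begin{equation}\label{Gir}
\P(\Gamma)\le2\,\P^0(\Gamma)^{1/2}\qquad\text{if }\int_0^T|Q^{-1}\theta|^2dt\le1\text{ on }\Gamma .
\end{equation}
Indeed, the density stopped when the integral exceeds $1$ has second moment at most $e$.

\subsection{Separated forcing}\label{sep}
Let $Z$ be separated. Then $B$ vanishes on $H_Z$, and solutions starting in $H_Z$ are Ornstein--Uhlenbeck processes, $dz=-Azdt+QdW$. Their Gaussian invariant measure $\gamma$ is invariant for \eqref{eq}. Let $\Phi_{s,t}$ be the propagator of
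\begin{equation}\label{lin}
y'=-Ay+ML(z)y ,
\end{equation}
and write $\Phi_t=\Phi_{0,t}$. For stationary $z$, Kingman's theorem gives a constant
$$\lambda=\lim_{t\to\infty}t^{-1}\log\|\Phi_t\|=\lim_{t\to\infty}t^{-1}\E\log\|\Phi_t\| .$$

A \emph{cluster} is a maximal subset $Y\subset Z$ whose consecutive elements differ by at most four. Let $U_Y$ consist of the unforced shells within distance two of $Y$. These sets are disjoint. Two shells of $U_Y$ form a triad with a shell of $Y$ exactly when they are consecutive elements of $U_Y$, and we then call them \emph{neighbours}. For $z\in H_Z$, the operator $L(z)$ acts on each $H_{U_Y}$ as $L(\Pi_Yz)$, couples only neighbours, and vanishes on all other shells. Hence $\lambda>0$ if and only if the exponent $\lambda_Y$ of some block $H_{U_Y}$ is positive, and $\lambda<0$ if and only if all $\lambda_Y<0$. Since $abc\neq0$,
\begin{equation}\label{irr}
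\{\Pi_jL(h)y:h\in H_Y\}=H_j\qquad\text{for neighbours }j,j'\in U_Y\text{ and }0\ne y\in H_{j'} .
\end{equation}

\section{Stability of the model}

\subsection{Two forced shells in one triad}
Put $J=J_{0,1}$ and $\cA h=\int_0^1J_{s,1}Qh(s)ds$ for $h\in L^2(0,1;H_Z)$.

\begin{lemma}\label{dense}
If $Z$ is not separated, then for every $x$ the range of $\cA$ is almost surely dense.
\end{lemma}

\begin{proof}
Almost surely, $QW$ is $0.45$-H\"older, and for each rational $t$ every point of $H_Z$ is a limit point of $r^{-1/2}Q(W(t+r)-W(t))$ as $r\downarrow0$. Fix such a path and a vector $\varphi$ orthogonal to the range. The function $\varphi(t)=J_{t,1}^*\varphi$ has $C^1$ coordinates, solves $\varphi'=-DF(u)^*\varphi$, and satisfies $\Pi_Z\varphi(t)=0$.

{\bf Step I:} Consider vector fields $X$ with finitely many nonzero components, each a real polynomial in finitely many coordinates. Let $\cN$ be the space of those for which $(\varphi(t),X(u(t)))=0$ on $[0,1]$. Let $X\in\cN$. Since $u-QW$ has $C^1$ coordinates, taking increments gives
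$$\big(\varphi(t),DX(u(t))\,Q(W(t+r)-W(t))\big)=O(r^{0.9}).$$
Hence $\partial_eX\in\cN$ for all $e\in H_Z$. By iteration and Taylor's formula, $(\varphi(t),X(u(t)+e))=0$ for all $t$ and all $e\in H_Z$. Take $e=Q(W(t_0)-W(t))$ and differentiate at $t=t_0$. This gives $[F,X]=DX\,F-DF\,X\in\cN$. By the Jacobi identity, $\cN$ is stable under brackets with the whole Lie algebra $\mathfrak g$ generated by $F$ and $H_Z$.

{\bf Step II:} Call a vector \emph{good} if, as a constant field, it lies in $\mathfrak g\cap\cN$. Call a shell $n$ good if all vectors of $H_n$ are good. Forced shells are good. If $e,e'$ are good, then so is $[e',[e,F]]=ML(e)e'$. Thus a shell lying between two adjacent good shells is good, and so there are two consecutive good shells $n,n+1$.

For nonzero $e\in H_n$ and $e'\in H_{n+1}$, the good vector $w=L(e)e'$ is supported in $\{n-1,n+2\}$, and $w_{n+2}\ne0$. For $e''\in H_{n+1}$, the vector $L(e'')w$ is supported in $\{n,n+3\}$, and its coordinate $n+3$ takes every complex value. So $n+3$ is good, hence $n+2$ is good, and by induction so are all higher shells. The vectors $w$ now show that $n-1$ is good if $n\ge2$, and we continue downwards. All shells being good, $\varphi=0$.
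\end{proof}

\begin{lemma}\label{grad}
If $Z$ is not separated and $\eta$ is small, then \eqref{LY} holds.
\end{lemma}

\begin{proof}
We have $DP_tf(x)\xi=\E[Df(u(t))J_{0,t}\xi]$. So \eqref{mom} and \eqref{J} give the first inequality in \eqref{LY}, and also
\begin{equation}\label{half}
|DP_1f(x)|\le CV(x)^{1/2}\|Df\|_V .
\end{equation}

Fix $x_0$ and $\ep>0$. For $\beta>0$ put $S_\beta=\cA^*(\cA\cA^*+\beta)^{-1}J$. Then $J-\cA S_\beta=\beta(\cA\cA^*+\beta)^{-1}J$ has norm at most $\|J\|$. It tends to zero in norm almost surely as $\beta\to0$, by Lemma \ref{dense} and the compactness of $J$. The operator $S_\beta$ is compact and its norm has all moments. So it can be approximated in $L^4$ by finite sums $S=\sum g_i\,(\cdot,e_i)h_i$, where $e_i,h_i$ are deterministic and $g_i$ are smooth cylindrical functions of $W$, bounded together with their derivatives. We thus find such an $S$ with $\E\|J-\cA S\|^2<\ep^2$ at $x_0$. By continuity the same $S$ works for $x$ near $x_0$. Gaussian integration by parts gives
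$$DP_1f(x)\xi=\E\big[Df(u(1))(J-\cA S)\xi\big]+\sum_i(\xi,e_i)\,\E\Big[f(u(1))\Big(g_i\int_0^1(h_i,dW)-\mathcal D_{h_i}g_i\Big)\Big],$$
where $\mathcal D$ is the Malliavin derivative. Consequently, for every compact $K$ and $\ep>0$,
\begin{equation}\label{cpt}
\sup_K|DP_1f|\le\ep\|Df\|_V+C_{K,\ep}\|f\|_V .
\end{equation}

By \eqref{half}, $|DP_2f(x)|\le\frac12V(x)\|Df\|_V$ outside a large ball. Inside the ball write $DP_2f(x)=\E[(DP_1f)(u(1))J]$. Choose a compact $K$ with $\P(u(1)\notin K)$ uniformly small. Use \eqref{cpt} on $\{u(1)\in K\}$, and \eqref{half} with H\"older's inequality on the complement. This gives the second inequality in \eqref{LY}.
\end{proof}

\begin{theorem}\label{T1}
If $Z$ contains two shells at distance one or two, then for every $\nu>0$ the semigroup has the e--property, is asymptotically stable, and satisfies \eqref{mix} for small $\eta$.
\end{theorem}

\begin{proof}
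Combine Section 3.2, Lemma \ref{grad} and Proposition \ref{P1}.
\end{proof}

\subsection{Negative exponent}

\begin{theorem}\label{T2}
If $Z$ is separated and $\lambda<0$, then the semigroup is asymptotically stable, with invariant measure $\gamma$.
\end{theorem}

\begin{proof}
Let $z=u^0$ and $w=u^x-z$, so that $w'=-Aw+ML(z)w+MB(w)$. Then $|w(t)|\le|w(s)|\exp(C\int_s^t|z|)$. The difference $r(t)=w(t)-\Phi_{s,t}w(s)$ satisfies $\frac d{dt}|r|^2\le C|z||r|^2+C|w|^4$. Choose $T,\ep>0$ such that $\E\log(\|\Phi_T\|+\ep)=-2\kappa<0$ in the stationary regime. Put $\phi_j=\|\Phi_{jT,(j+1)T}\|$ and $R_j=\sup_{[jT,(j+1)T]}|z|$. Then
$$|w((j+1)T)|\le\big(\phi_j+Ce^{CR_j}|w(jT)|\big)|w(jT)| .$$
After time $T$ the law of $z$ is absolutely continuous with respect to the stationary law. By the ergodic theorem, $R_j=o(j)$, and there is a finite random $D$ with $\prod_{i<j}(\phi_i+\ep)\le De^{-\kappa j}$ and $Ce^{CR_j}\le De^{\kappa j}$ for all $j$. If $|x|\le\ep D^{-2}$, induction gives $|w(jT)|\le De^{-\kappa j}|x|$, and so $w(t)\to0$.

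Hence $\pi(x)=\P(u^x(t)-u^0(t)\to0)$ is at least $\frac12$ near $0$. Any two solutions in $H_Z$ with the same noise converge to each other. So $\pi(u^x(t))$ is the conditional probability of the above event given the past. Concentration at $0$ shows that $\pi$ is bounded away from zero on bounded sets. Since $\liminf_j|u^x(j)|<\infty$ almost surely, L\'evy's zero-one law gives $\pi\equiv1$. Finally, the law of $u^0(t)$ tends to $\gamma$.
\end{proof}

\section{Instability of the model}

In this section $Z$ is separated, $Y$ is a fixed cluster and $E=H_{U_Y}$. We may assume $M\ge1$, since a smaller $M$ can be absorbed into $a,b,c$.

\subsection{The linear equation}
Here $\Phi$ is restricted to $E$, and $z$ is the Ornstein--Uhlenbeck process in $H_Y$ started at $z_0$. We first show that every vector grows almost as fast as the norm.

\begin{lemma}\label{AC}
There are $C,\theta>0$, independent of $M\ge1$, such that for all $T\ge1$, $\ep\in(0,1)$ and unit $e\in E$,
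$$\P\big(|\Phi_Te|\le\ep\|\Phi_T\|\big)\le CM(1+|z_0|)\ep^\theta .$$
\end{lemma}

\begin{proof}
Put $R=1+|z_0|$ and let $\tau\le(C_0MR)^{-2}$, with $C_0$ large. For a unit vector $\varphi\in E$ and a bounded path $\zeta:[0,\tau]\to H_Y$, let $g(\zeta)=(\Phi_\tau e,\varphi)$, computed with $\zeta$ in place of $z$. The Dyson expansion gives
\begin{equation}\label{Dy}
|D^jg(\zeta)[h_1,\dots,h_j]|\le2\prod_{i\le j}CM\|h_i\|_{L^1}\qquad\text{if }\|\zeta\|_\infty\le6R .
\end{equation}
The constants below do not depend on $M,z_0,\tau,e,\varphi$.

{\bf Step I:} \emph{For some integer $K_0$ there is a step function $h_*$, with at most $K_0$ jumps and $\|h_*\|_\infty\le1$, such that $|g(h_*)|\ge\tau^{K_0}$.}

For a unit vector $\psi\in E$ and $h_1,\dots,h_r$ in the unit ball of $H_Y$, consider the entire function
$$G(t_1,\dots,t_r)=\big(e^{(t_1+\dots+t_r)A}e^{t_r(L(h_r)-A)}\cdots e^{t_1(L(h_1)-A)}e,\psi\big).$$
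Suppose that all these functions vanish for some pair $(e,\psi)$. Take $h_i=0$ for odd $i$, differentiate at zero in the even variables, and keep the part that is multilinear in the remaining $h_i$. After relabelling we get
$$\big(e^{s_mA}L(h_m)e^{-s_mA}\cdots e^{s_1A}L(h_1)e^{-s_1A}e,\psi\big)=0$$
for all $m\ge1$, all real $s_i$ and all $h_i$. The left side is a sum over paths $j_0,\dots,j_m$ of neighbours, with factors $\exp\sum_is_i(k_{j_i}^2-k_{j_{i-1}}^2)$. For $j\ne j'$ the number $4^j-4^{j'}$ determines $(j,j')$, so every term vanishes. This contradicts \eqref{irr} for a path from a shell where $e\ne0$ to a shell where $\psi\neq0$.

So for each $(e,\psi)$ some $G$ has a nonzero Taylor coefficient at the origin, and this persists near $(e,\psi)$. By compactness, $r$ and the order of the coefficient can be taken bounded, and its modulus bounded below. Hence $\sup_{[0,\tau/r]^r}|G|$ is at least a fixed power of $\tau$. Take $\psi=e^{-\tau A}\varphi/|e^{-\tau A}\varphi|$. Then $|e^{-\tau A}\varphi|\,G(t)=g(h_*)$, where $h_*$ equals $h_i/M$ on successive intervals of length $t_i$ and vanishes afterwards. This proves the claim.

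{\bf Step II:} \emph{For some $K$, if $\zeta$ is a bridge of $\Pi_YQW$ on $[0,\tau]$ with arbitrary endpoints, then $\P(|g(\zeta)|\le\tau^K,\ \|\zeta\|_\infty\le2R)\le C\tau$.}

Divide $[0,\tau]$ into equal intervals of length $\sigma\asymp\tau^{2K_0+2}$. Let $\mathcal H$ consist of the tent functions at the interior nodes times the real coordinate vectors of $H_Y$, normalized by $\|Q^{-1}h'\|_{L^2}=1$. Let $h\in\operatorname{span}\mathcal H$ agree with $h_*-\zeta$ at the interior nodes. Outside an event of probability $C\tau$, the path $\zeta$ is within $\sigma^{1/2}$ in $L^1$ of its piecewise linear interpolant. If also $\|\zeta\|_\infty\le2R$, then $\|\zeta+h-h_*\|_{L^1}\le CR\sigma+\sigma^{1/2}$. By \eqref{Dy}, $|g(\zeta+h)|\ge\tau^{K_0}/2$.

Expand $g(\zeta+h)$ at $\zeta$ to order $k=2K_0$. The remainder is at most $C(CMR\tau)^{k+1}\le\tau^{K_0}/4$. The cardinality of $\mathcal H$ and the coefficients of $h$ are bounded by fixed powers of $1/\tau$. So, for some $K_1$, a derivative of $g$ at $\zeta$ of order at most $k$, in directions from $\mathcal H$, exceeds $\tau^{K_1}$ in modulus.

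Put $\ep_j=\tau^{K3^{-j}}$, with $K$ so large that $\ep_k\le\tau^{K_1}$ and $\ep_k|\mathcal H|^k\le\tau$. Suppose that $|g(\zeta)|\le\ep_0$, and let $j\in\{1,\dots,k\}$ be the least order of a derivative exceeding $\ep_j$. Then there are a derivative $f$ of order $j-1$ and $h_1\in\mathcal H$ with
$$|f(\zeta)|\le\ep_j^3,\qquad|\partial_{h_1}f(\zeta)|>\ep_j .$$
Write $\zeta=\zeta^\perp+sh_1$, with $s$ standard normal and independent of $\zeta^\perp$. By \eqref{Dy}, $|\partial_s^2f|\le C$ near such a point. So on an interval of length $\ep_j/2C$ containing it we have $|\partial_sf|\ge\ep_j/2$, and the part of the interval where $|f|\le\ep_j^3$ has length at most $4\ep_j^2$. The event therefore has probability at most $C\ep_j\le C\ep_k$. A union bound over $f$ and $h_1$ proves the claim.

{\bf Step III:} Let $\P^0$ be the law obtained by removing the drift of $z$ on $[0,\tau]$. Take for $\varphi$ a top right singular vector of $\Phi_{\tau,T}$, which depends only on $z|_{[\tau,T]}$. If $|z|\le2R$ on $[0,\tau]$, then $\|\Phi_\tau\|\le2$ and $|\Phi_Te|\ge\frac12|g(z)|\,\|\Phi_T\|$. Step II and \eqref{Gir} give
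$$\P\big(|\Phi_Te|\le\tfrac12\tau^K\|\Phi_T\|\big)\le C\tau^{1/2}+\P\big(\sup\nolimits_{[0,\tau]}|z|>2R\big)\le C\tau^{1/2}.$$
For $\tau>(C_0MR)^{-2}$ the bound $C_0MR\tau^{1/2}$ is trivial. The lemma follows with $\theta=1/2K$.
\end{proof}

For an interval $I$, call $h\in H_0^1(I;H_Y)$ \emph{admissible} if $\|Q^{-1}h'\|_{L^2}=1$. For a continuous $y:I\to H$ define
$$N(y;I)=\sup_{h\text{ admissible}}\Big|\int_IL(h(t))y(t)\,dt\Big| .$$
This seminorm depends only on $\Pi_{U_Y}y$ and increases with $I$. It is at most $C\sup_I|y|$ when $|I|\le1$. For $1/\ell\in\mathbb N$, a \emph{cell} is an interval of length $\ell$ with endpoints in $\frac\ell2\mathbb Z$. A Lipschitz partition of unity gives
\begin{equation}\label{loc}
N(y;[j,j+1])\le C\ell^{-2}\max\{N(y;I):I\subset[j,j+1]\text{ a cell}\}.
\end{equation}
Let $\cR\subset E$ be the real span of the vectors $L(h)y$, where $h\in H_Y$ and $y\in E$.

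\begin{lemma}\label{semi}
{\rm(a)} Let $I=[0,\ell]$ and $G_h(t)=\int_0^tL(h)y\,ds$. Then $\|G_h\|_{L^1(I)}\le C\ell N(y;I)$ for admissible $h$. If $y$ is deterministic and $\beta$ is the bridge of $\Pi_YQW$ from $0$ to $0$ on $I$, then $(\E\|G_\beta\|_{L^1(I)}^p)^{1/p}\le C_p\ell N(y;I)$ for all $p\ge1$.

{\rm(b)} Let $a+4b\ne0$. There is $c_0>0$ such that $N(y;I)\ge c_0|I|^{3/2}|g|$ whenever $g\in\cR$ and $\sup_I|\Pi_{U_Y}y-g|\le c_0|g|$.

{\rm(c)} If $\lambda_Y>0$, then $\P\big(N(\Phi_\cdot e;[T,T+1])\le e^{\lambda_YT/2}\big)\to0$ as $T\to\infty$, uniformly for unit $e\in E$ and bounded $z_0$.
\end{lemma}

\begin{proof}
(a) Let $(e_\alpha)$ be a real basis of $H_Y$, and let $X_\alpha$ be the primitive of $L(e_\alpha)y$ with mean zero on $I$. For $h=\sum h_\alpha e_\alpha$ with $h(0)=0$,
$$G_h(t)=\sum_\alpha\Big(h_\alpha(t)X_\alpha(t)-\int_0^tX_\alpha\,dh_\alpha\Big).$$
Taking $t=\ell$, and $h'_\alpha$ proportional to a real coordinate of $X_\alpha$, shows that $\|X_\alpha\|_{L^2}\le CN(y;I)$. Both $|G_h(t)|^2$ for admissible $h$ and $\E|G_\beta(t)|^2$ are at most $C\sum_\alpha(\ell|X_\alpha(t)|^2+\|X_\alpha\|_{L^2}^2)$. Take square roots and integrate in $t$. For $\beta$ use Minkowski's inequality and the equivalence of Gaussian moments.

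(b) Let $\mathcal K=\{y\in E:L(h)y=0\text{ for all }h\in H_Y\}$. We show that $\mathcal K\cap\cR=\{0\}$. The claim then follows by testing with a tent function times a vector $h$ for which $|L(h)g|\ge|g|/C$.

Let $y\in\mathcal K$ and $n\in Y$. If $n\ne2$, then $y$ vanishes on the shells within distance two of $n$. Indeed, for $n\ge3$ the components $n\pm2$ of $L(h)y$, $h\in H_n$, give $y_{n\pm1}=0$, and the components $n\pm1$ then give $y_{n\pm2}=0$. The case $n=1$ is immediate. If $n=2$, we get $y_3=0$, and $y_1=0$ if and only if $y_4=0$. So $\mathcal K=\{0\}$ unless $Y=\{2\}$.

Let $Y=\{2\}$. In the Sabra model, $chy_1=2b\bar hy_4$ for all $h\in\mathbb C$, so $y=0$. In the GOY model, $cy_1+2by_4=0$, while $y\in\cR$ forces $(y_1,y_4)=(aw,2cw)$ for some $w\in\mathbb C$. Hence $c(a+4b)w=0$ and $y=0$.

(c) For bounded $z_0$ the law of $z(1)$ has a uniformly bounded density with respect to the stationary law. So $T^{-1}\log\|\Phi_T\|\to\lambda_Y$ in probability, uniformly. By Lemma \ref{AC} the same is true of $T^{-1}\log|\Phi_Te|$. The variables $\sup_{[T,T+1]}|z|$ are tight. It thus suffices to show that solutions of \eqref{lin} in $E$ with $|y(0)|=1$ and $\sup_{[0,1]}|z|\le R$ satisfy $N(y;[0,1])\ge c(R)>0$.

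If not, a sequence of such solutions converges uniformly to some $y$ with $N(y;[0,1])=0$. Then $y(t)\in\mathcal K$ for all $t$, so $y(t)=e^{-tA}y(0)$. The shells have distinct decay rates, so each $\Pi_jy(0)$ lies in $\mathcal K$. By \eqref{irr}, $y(0)=0$, a contradiction.
\end{proof}

\subsection{The nonlinear equation}
Assume now that $a+4b\ne0$. Write $u=z+v$ with $z=\Pi_Zu$, and put $\Pi^\perp=1-\Pi_Z$. Then
$$dz=\big(-Az+M\Pi_ZB(v)\big)dt+QdW,\qquad v'=-Av+ML(z)v+M\Pi^\perp B(v).$$
Given $v(0)$, the second equation has a unique solution $v=v[z]$ for every continuous path $z$, and
\begin{equation}\label{vb}
|v(t)|\le|v(0)|\exp\Big(C\int_0^t|z|ds\Big).
\end{equation}
For two paths $z,\tilde z$ and $\tilde v=v[\tilde z]$, the difference $\xi=v-\tilde v$ solves
\begin{equation}\label{diff}
\xi'=-A\xi+ML(z)\xi+\tfrac M2\Pi^\perp L(v+\tilde v)\xi+ML(z-\tilde z)\tilde v .
\end{equation}

Below, $R$ is a large integer and $\ell=R^{-10}$. We write $O(R^{-\infty})$ for a quantity bounded by $C_pR^{-p}$ for every $p$.

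\begin{lemma}\label{split}
Let $|u(0)|\le R$ and $I=[0,\ell]$. Under $\P^0$ let $z=z(0)+QW$ on $I$, and let $z$ continue either in the same way or as an Ornstein--Uhlenbeck process. One can construct a copy $\tilde z$ of $z$, equal to $z$ after time $\ell$, with the following properties.
\begin{enumerate}
\item[(a)] $\P^0(z\in\Gamma)^2\le\P^0(z\in\Gamma,\tilde z\in\Gamma)$ for every measurable set of paths $\Gamma$.
\item[(b)] The noise after time $\ell$ is independent of $(z,\tilde z)|_I$.
\item[(c)] Outside an event of probability $O(R^{-\infty})$ there is $g\in\cR$ such that
$$|g|\ge e^{-R}\max\{N(v;I),N(\tilde v;I)\},\qquad|\xi(\ell)-g|\le|g|/R .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\hat z+\beta$, where $\beta$ is the bridge part of $\Pi_YQW$ on $I$, extended by zero. Then $\beta$ is independent of $\hat z$. Put $\hat v=v[\hat z]$ and $\hat N=N(\hat v;I)$. Choose an admissible $h$, measurable with respect to $\hat z|_I$, with $|\int_IL(h)\hat v|\ge\hat N/2$. Decompose $\beta=\beta^\perp+sh$, with $s$ standard normal and independent of $(\hat z,\beta^\perp)$. Let $\tilde s$ be an independent copy of $s$, and put $\tilde\beta=\beta^\perp+\tilde sh$ and $\tilde z=\hat z+\tilde\beta$. The paths $z,\tilde z$ are conditionally independent and identically distributed, which gives (a). Property (b) is clear.

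Let $z^1,z^2$ be any two paths bounded by $2R$ on $I$, with difference in $H_Y$. Put $G(t)=M\int_0^tL(z^1-z^2)v[z^2]$, which lies in the finite-dimensional space $E$. By \eqref{tri}, \eqref{vb} and \eqref{diff}, the function $w=v[z^1]-v[z^2]-G$ satisfies $\frac d{dt}|w|^2\le CR^2|w|^2+CR|G||w|$. Hence
\begin{equation}\label{kick}
\sup_I\big|v[z^1]-v[z^2]-G\big|\le CR\|G\|_{L^1(I)} .
\end{equation}

Outside an event of probability $O(R^{-\infty})$ the following hold: the paths $z,\tilde z,\hat z$ are bounded by $2R$ on $I$; $|s-\tilde s|\ge e^{-R/2}$; and the primitives of $L(\beta)\hat v$ and $L(\tilde\beta)\hat v$ have $L^1(I)$ norm at most $R\ell\hat N$. The last bound comes from Lemma \ref{semi}(a). By \eqref{kick}, both $v$ and $\tilde v$ are then within $CR\ell\hat N$ of $\hat v$ in $L^1(I)$. Admissible functions are bounded by $C\ell^{1/2}$, so
$$N(v;I),\ N(\tilde v;I)\le2\hat N,\qquad\Big|\int_IL(h)\tilde v\Big|\ge\hat N/4 .$$
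Now apply \eqref{kick} to $z,\tilde z$, and put $g=G(\ell)=M(s-\tilde s)\int_IL(h)\tilde v$. Then $g\in\cR$ and $|g|\ge|s-\tilde s|\hat N/4$. By Lemma \ref{semi}(a), $\|G\|_{L^1}\le C\ell|s-\tilde s|\hat N\le C\ell|g|$. Thus $|\xi(\ell)-g|\le CR\ell|g|$, and (c) follows.
\end{proof}

Fix $0\ne x\in\cR$. Let $u=u^x$ and $N_j=N(v;[j,j+1])$. By \eqref{mom}, $\P(\sup_{[j,j+2]}|u|>R)=O(R^{-\infty})$ uniformly in $j$.

\begin{lemma}\label{loss}
The variables $N_j$ are almost surely positive and satisfy condition {\rm(a)} of Proposition \ref{P2}.
\end{lemma}

\begin{proof}
The bound on $\E\log^+N_j$ follows from \eqref{mom}. If $\sup_{[0,1]}|u|\le R$, then $|\Pi_{U_Y}v(t)-x|\le CR^2t$, and Lemma \ref{semi}(b) on $[0,\ell]$ gives $N_0\ge c_0\ell^{3/2}|x|$. Hence $\E\log N_0>-\infty$.

Let $I$ be a cell, let $I'=I+\ell$, and consider the event
$$\Gamma=\big\{\sup\nolimits_{I\cup I'}|u|\le R,\ \ N(v;I')<e^{-2R}N(v;I)\big\}.$$
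Condition on the state at the left end of $I$, and move this time to $0$. Let $z$ have no drift under $\P^0$. On $\Gamma$ the true drift is at most $CR^2$. So \eqref{Gir} and Lemma \ref{split}(a) give
$$\P(\Gamma)\le2\,\P^0(z\in\Gamma,\tilde z\in\Gamma)^{1/4}.$$
Suppose that both paths lie in $\Gamma$ and that the conclusion of Lemma \ref{split}(c) holds. On $I'$ the last term of \eqref{diff} vanishes. Hence $|\xi|\le4|g|$ and $|\Pi_{U_Y}\xi'|\le CR|g|$ there, and $\Pi_{U_Y}\xi$ stays within $2|g|/R$ of $g$. By Lemma \ref{semi}(b),
$$c_0\ell^{3/2}|g|\le N(\xi;I')\le N(v;I')+N(\tilde v;I')<2e^{-R}|g| .$$
This is impossible for large $R$. Therefore $\P(\Gamma)=O(R^{-\infty})$, uniformly in $I$.

Take a union bound over the cells in $[j,j+2]$. Start from the cell in $[j,j+1]$ with the largest seminorm and move it $1/\ell$ times by $\ell$. By \eqref{loc}, outside an event of probability $O(R^{-\infty})$,
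$$N_{j+1}\ge C^{-1}\ell^2e^{-2R/\ell}N_j\ge e^{-R^{12}}N_j .$$
This holds for all large $R$, uniformly in $j$, and the lemma follows.
\end{proof}

\begin{lemma}\label{gain}
If $\lambda_Y>0$, then condition {\rm(b)} of Proposition \ref{P2} holds with $H_0=H_Z$ and $\kappa=\lambda_Y/4$.
\end{lemma}

\begin{proof}
Fix $\ep>0$. We choose $R$, $T$, $R'$, $\delta$ in this order, independently of $j$. Take $R$ and $R'=R'(T)$ so large that, outside an event of probability $\ep/2$, we have $|u|\le R$ on $[j,j+1]$ and $|u|\le R'$ on $[j,j+T+1]$. If in addition $|v(j)|\le\delta$, then \eqref{vb} gives $|v|\le\delta':=\delta e^{CR'(T+1)}$ on $[j,j+T+1]$.

Put $I^*=[j+T,j+T+1]$. For a cell $I=[t,t+\ell]\subset[j,j+1]$ let $\Gamma_I$ be the event that
$$\sup_I|u|\le R,\quad\sup_{[t,j+T+1]}|z|\le R',\quad\sup_{[t,j+T+1]}|v|\le\delta',\quad N(v;I^*)<e^{\lambda_YT/3}N(v;I).$$
By \eqref{loc}, for large $T$ it suffices to prove that $\P(\Gamma_I)\le\ep\ell/4$ for each of these cells.

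Condition on $u(t)$. Under $\P^0$ let $z$ have no drift on $I$ and be an Ornstein--Uhlenbeck process afterwards. On $\Gamma_I$ the difference of the drifts is at most $CR^2$ on $I$, and at most $C\delta'^2$ later. So for small $\delta$ we again have $\P(\Gamma_I)\le2\P^0(z\in\Gamma_I,\tilde z\in\Gamma_I)^{1/4}$.

Suppose that both paths lie in $\Gamma_I$ and that the conclusion of Lemma \ref{split}(c) holds. Then $g\ne0$, and $e=\Pi_{U_Y}\xi(t+\ell)$ satisfies $|e|\ge|g|/2$. The energy estimate for \eqref{diff} gives
$$|\xi(s)-\Phi_{t+\ell,s}\xi(t+\ell)|\le C(T,R')\,\delta'|g|,\qquad t+\ell\le s\le j+T+1 .$$
Therefore, for small $\delta$,
$$N(\Phi_{t+\ell,\cdot}\,e;I^*)\le N(v;I^*)+N(\tilde v;I^*)+|g|\le\big(4e^Re^{\lambda_YT/3}+2\big)|e| .$$
By Lemma \ref{split}(b) and Lemma \ref{semi}(c), the probability that this holds with $e\neq0$ and $|z(t+\ell)|\le R$ is at most some $\omega_R(T)$. This bound does not depend on $R'$ or $\delta$, and it tends to zero as $T\to\infty$. Thus
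$$\P(\Gamma_I)\le2\big(O(R^{-\infty})+\omega_R(T)\big)^{1/4}.$$
This is at most $\ep R^{-10}/4$ if first $R$ and then $T$ are large enough.
\end{proof}

\begin{theorem}\label{T3}
If $Z$ is separated, $a+4b\ne0$ and $\lambda>0$, then besides $\gamma$ there is an invariant probability measure $\mu$ with $\mu(H_Z)=0$.
\end{theorem}

\begin{proof}
Choose a cluster with $\lambda_Y>0$ and apply Lemmas \ref{loss} and \ref{gain} and Proposition \ref{P2}.
\end{proof}

\section{The sign of the exponent}

Let $Z$ be separated and let $Y$ be a cluster. Recall that small viscosity means large $M$.

\begin{lemma}\label{hyp}
If $L(\zeta)$ has an eigenvalue off the imaginary axis for some $\zeta\in H_Y$, then $\lambda_Y>0$ for all large $M$.
\end{lemma}

\begin{proof}
Integrating Lemma \ref{AC} gives $\E\log(\|\Phi_1\|/|\Phi_1e|)\le C(1+\log M+\log(1+|z_0|))$. By the Markov property, in the stationary regime,
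$$\lambda_Y\ge\E\log\|\Phi_1\|-C(1+\log M).$$
Changing the sign of $\zeta$ if necessary, we find $\rho>0$ such that $L(\zeta)-\rho$ has no imaginary eigenvalue and has an eigenvalue with positive real part. By Lyapunov's theorem there is a quadratic form $S$, taking some positive value, whose derivative along $y'=(L(\zeta)-\rho)y$ is positive definite. If $z$ stays close to $\zeta$ on $[0,1]$ and $M$ is large, then $\frac d{dt}S(y)\ge2\rho MS(y)$ along \eqref{lin}. So $\|\Phi_1\|\ge e^{\rho M}/C$ with a positive probability independent of $M$. Since $L(z)$ has trace zero, we always have $\|\Phi_1\|\ge|\det\Phi_1|^{1/\dim E}\ge1/C$. Hence $\lambda_Y\ge M/C-C(1+\log M)$.
\end{proof}

To compute spectra, take $\zeta_n=is_n/k_n$ with real $s_n$, $n\in Y$. In both models $L(\zeta)$ acts on purely imaginary vectors by a real tridiagonal matrix with zero diagonal. Its spectrum depends only on the products of the opposite entries. A shell $n$ gives the pairs $(n-2,n-1)$, $(n-1,n+1)$, $(n+1,n+2)$ the products
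\begin{equation}\label{prod}
s_n^2\,(ab/4,\ ac,\ 4bc).
\end{equation}
The first pair is absent if $n=2$, and the first two if $n=1$. If $n,n+3\in Y$, their common pair has instead the product $(2bs_n+as_{n+3}/2)(2cs_n+bs_{n+3}/2)$. If $Y=\{n\}$, the action on real vectors is also tridiagonal, with the products \eqref{prod}.

\begin{lemma}\label{twoD}
If $b=-5a/4$ and $Y=\{n\}$ with $n\ge2$, then $\lambda_Y>0$ for all large $M$.
\end{lemma}

\begin{proof}
Rescaling $M$ and changing the sign of $u$, we may take $(a,b,c)=(4,-5,1)$. The term $L(z)$ conserves $\cE(y)=\sum_j(4^n-4^j)|y_j|^2$. Write $\cE=\cE_+-\cE_-$, where $\cE_+$ collects the shells below $n$. Along \eqref{lin},
$$\cE'\ge2k_{n-1}^2(15\,\cE_--\cE).$$
So the cone $\{\cE>0\}$ is invariant. In it, $(\log\cE)'\ge2k_{n-1}^2(15\psi-1)$, where $\psi=\cE_-/\cE$. Put $\psi=\infty$ on the boundary of the cone.

{\bf Step I:} \emph{Let $0\ne\zeta\in H_n$. Every probability measure on the directions of the closed cone that is invariant under $e^{tL(\zeta)}$ gives $\psi$ mean at least $2/15$.}

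We may assume that the mean is finite. The measure then lifts to an invariant measure on $\{\cE=1\}$ with finite second moments. The model is invariant under the phase changes $u_j\mapsto e^{i\theta_j}u_j$ with $\theta_{j+2}=\mp(\theta_j+\theta_{j+1})$, for GOY and Sabra respectively. So we may take $\zeta$ imaginary. Multiply the coordinates by $\pm|4^n-4^j|^{1/2}$ and rescale time. By \eqref{prod}, for $n\ge3$ the real and imaginary parts each solve
$$w_1'=-\sqrt5w_2,\quad w_2'=\sqrt5w_1+2w_3,\quad w_3'=2w_2-2\sqrt5w_4,\quad w_4'=2\sqrt5w_3 .$$
Let $\sigma_j$ be the mean of $w_j^2$, summed over both parts. The means of $\cE_+$ and $\cE_-$ are $\sigma_1+\sigma_2\ge1$ and $\sigma_3+\sigma_4$. The derivatives of $w_1w_2$, $w_2w_3$, $w_3w_4$, $w_1w_4$ have mean zero. Eliminating the means of $w_1w_3$ and $w_2w_4$ gives
$$\sigma_2-\sigma_1=\sigma_4-\sigma_3=\tfrac4{15}(\sigma_2+\sigma_3).$$
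Hence $\sigma_2\ge\frac12$ and $\sigma_4\ge\frac2{15}$. For $n=2$ the variable $w_1$ is absent, and the same computation gives $\sigma_4-\sigma_3=\frac15(\sigma_2+\sigma_3)\ge\frac15$.

{\bf Step II:} Almost surely $z$ does not vanish on $[0,1]$. Fix such a path and let $M\to\infty$, with arbitrary initial vectors in the cone. Consider a limit of the occupation measures of $(t,y(t)/|y(t)|)$, $t\le1$. Its conditional measure at almost every $t$ is invariant under the flow of $L(z(t))$. To see this, integrate the time derivative of a test function and divide by $M$. Since $\psi$ is lower semicontinuous, Step I shows that
$$\Theta_M=\inf_{\cE(y)>0}\log\frac{\cE(\Phi_1y)}{\cE(y)}\qquad\text{satisfies}\qquad\liminf_{M\to\infty}\Theta_M\ge2k_{n-1}^2 .$$
Also $\Theta_M\ge-2k_{n-1}^2$. By Fatou's lemma $\E\Theta_M>0$ for large $M$, and $2\lambda_Y\ge\E\Theta_M$.
\end{proof}

We can now state the classification. It covers the standard values $b/a=-1/2$ and $b/a=-5/4$.

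\begin{theorem}\label{T4}
Consider the GOY or Sabra model with $b/a\in(-1,-\frac14)\cup(0,\infty)\cup\{-\frac54\}$. The semigroup is asymptotically stable for every $\nu>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $Z$ contains two shells at distance one or two;
\item[(ii)] $Z=\{1\}$ and $bc<0$;
\item[(iii)] $Z=\{2\}$ and $ab>0$.
\end{enumerate}
In every other case it has at least two invariant probability measures for all sufficiently small $\nu>0$.
\end{theorem}

\begin{proof}
Case (i) is Theorem \ref{T1}. In case (ii), $L(z)$ conserves $|c||y_2|^2+|b||y_3|^2$. In case (iii) we have $ac<0$ and $bc<0$, and $L(z)$ conserves $|c/a||y_1|^2+|y_3|^2+|b/c||y_4|^2$. In both cases $\lambda<0$, and Theorem \ref{T2} applies.

In the other cases, by Theorem \ref{T3}, it suffices to find a cluster with $\lambda_Y>0$ for large $M$. For the tridiagonal matrix above, let $m_k$ be the sum, over all choices of $k$ disjoint pairs of neighbours, of the product of their $k$ products. The squares of the nonzero eigenvalues are the nonzero roots of $X^d-m_1X^{d-1}+m_2X^{d-2}-\cdots$, where $d$ is the largest $k$ with $m_k\neq0$. So Lemma \ref{hyp} applies if $(-1)^km_k<0$ for some $k$, or if this polynomial has a non-real root.

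Let $b/a>-1$, so that $ac<0$. Take $s_n=1$ for one $n\in Z$, and all other amplitudes zero. If we can take $n\ge3$, then $m_2=ab^2c<0$. Otherwise $Z=\{1\}$ or $Z=\{2\}$, and $-1<b/a<-\frac14$. Then $m_1=4bc>0$ or $m_1=c(a+4b)>0$, respectively.

Let $(a,b,c)=(4,-5,1)$. There is a cluster $Y\ne\{1\}$. If it has one element, use Lemma \ref{twoD}. Otherwise take two consecutive elements $n<n'$ of $Y$, and set the other amplitudes to zero.

If $n'=n+3$, take $s_n=s_{n'}=1$. The products are $(-5,4,4,4,-20)$, with the first omitted if $n=2$ and the first two if $n=1$. We get $m_3=400$ for $n\ge3$, $m_2=-144$ for $n=2$, and $m_2=-80$ for $n=1$.

If $n'=n+4$, take $s_n=1$ and $s_{n'}=\sqrt2$. The products are $(-5,4,-20,-10,8,-40)$, with the same omissions. For $n=2$ we get $m_3=1600$. For $n=1$ the polynomial is $X^2+62X+1040$, which has no real root. For $n\ge3$ it is $X^3+63X^2+1182X+3600$. This has a root $-X_0$ with $3<X_0<4$. The other two roots are non-real, because $(63-X_0)^2<3600<4\cdot3600/X_0$. Lemma \ref{hyp} applies in all these cases.
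\end{proof}

\noindent{\bf Remark.} Clearly $\lambda\le-k_1^2+CM$, so a separated forcing is always stable at large viscosity. Multiplying $Q$ by a constant has the same effect as multiplying $M$ by it. It is observed in \cite{BKS} that forcing the first shell alone gives stability when the noise is weak. By Theorem \ref{T4}, this restriction is necessary in the three-dimensional model and superfluous in the two-dimensional one. We do not treat the critical case $\lambda=0$, we do not count the ergodic measures when $\lambda>0$, and we do not find the sign of $\lambda$ for the remaining values of $b/a$.

\end{document}
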